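# A short, self-contained proof of the Ene–Nguyen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene and Nguyen gave a 0.372-approximation for maximizing the multilinear extension of a non-negative submodular function over a down-closed solvable polytope. We prove their theorem from first principles with two short potential arguments. The first reproves an inequality of Aggarwal and Lu. The second turns that inequality into a single loop with one linear optimization per round. The proof uses no differential equations, projections or regret theorems.

## 1. The theorem, prior work, and what is new

Let $f:2^{[n]}\to\mathbb R_{\ge0}$ be submodular. Its multilinear extension is $F(z)=\mathbb E f(R_z)$, where $R_z$ contains each $i$ independently with probability $z_i$. Let $C\subseteq[0,1]^n$ be a nonempty polytope with two properties:

- It is *down-closed*: $0\le z\le x\in C$ implies $z\in C$.
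- It is *solvable*: an oracle maximizes linear functions over it.

Put $\mathrm{OPT}=\max\{F(o):o\in C\cap\{0,1\}^n\}$.

**Theorem.** For every integer $k\ge2$, one can find in time polynomial in $n$ and $k$ a point $p\in C$ with
$$F(p)\ge\left(\frac49-\frac6k\right)\mathrm{OPT}.$$
The algorithm is deterministic if $F$ can be evaluated. Given only a value oracle for $f$, it succeeds with probability $1-\rho$, in time also polynomial in $\log(1/\rho)$.

Taking $k=100$ gives a ratio above $0.384$, and hence the $0.372$ theorem of Ene and Nguyen [EN].

### Prior work

Feldman, Naor and Schwartz [FNS] obtained $1/e$ by measured continuous greedy. Ene and Nguyen combined a damped greedy phase, an undamped phase and the double greedy algorithm of [BFNS]. Buchbinder and Feldman obtained $0.385$ by guiding continuous greedy with a local maximum [BF1], and later reached $0.401$ [BF2]. In 2026, Aggarwal and Lu [AL] obtained $4/9-\varepsilon$, and Aggarwal and Du [AD] passed $0.463$ with a much longer analysis.

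The simplest previous proof I know is that of [AL], which covers the more general online DR-submodular setting. It has two parts.

- **An inequality** [AL, Lemma 4.1]. The proof compares three chains of points, regroups the result, telescopes two remainder sums, and applies summation by parts to one of them.
- **A reduction to online learning** [PA], followed by the regret bound for projected gradient ascent [Z] and an online-to-batch conversion. This part needs Euclidean projections onto $C$. For a solvable polytope one must also implement those projections or, as noted in [AD], substitute online Frank–Wolfe and its regret analysis [HK].

### What is new

1. Lemma 2 replaces the whole second part with a two-line update. It uses only the given linear oracle, and its analysis is the expansion of one sum of two squares.
2. Lemma 1 proves the inequality with one potential and one factorization.
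3. Section 5, which the main proof does not need, gives a different inequality with ratio $3/8$. It uses just two gradients and two classical results, and is independent of the inequality in [AL].

The ratio $4/9$ is not new. The statement of Lemma 1, including the map $x/(1+x)$, the ordering and the vector $g$, is due to [AL]. The simplification I claim lies in its proof and in everything that follows it.

The potential in Lemma 1 is a reweighted form of the double greedy potential [BFNS]. Lemma 2 is a Frank–Wolfe-type method. Related uses of an auxiliary unconstrained point and of quadratic potentials appear in [AN, WGKT].

Sections 2–4 form the complete proof. Their only outside tool is Hoeffding's inequality, used when $F$ has to be sampled.

## 2. The inequality

The function $F$ is affine in each coordinate, with slope
$$\partial_iF(z)=\mathbb E\big[f(R_z\cup\{i\})-f(R_z\setminus\{i\})\big].\tag{1}$$
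If $z\le z'$, we can couple the random sets so that $R_z\subseteq R_{z'}$. Submodularity then gives
$$\partial_iF(z)\ge\partial_iF(z').\tag{2}$$

Fix $x\in[0,1]^n$ and set
$$p_i=\frac{x_i}{1+x_i},\qquad \mu_i=x_i(1-x_i).$$
Number the coordinates so that $0=\mu_0\le\mu_1\le\dots\le\mu_n\le\frac14$. For $z\in[0,1]^n$, write
$$z^i=(p_1,\dots,p_i,z_{i+1},\dots,z_n),$$
so that $z^0=z$ and $z^n=p$. Define
$$a_i=\partial_iF(\mathbf 0^i),\qquad b_i=\partial_iF(\mathbf 1^i),\qquad g_i=\frac{a_i+x_ib_i}{1+x_i}.$$
We write $p(x)$ and $g(x)$ for these vectors, returned to the original numbering.

**Lemma 1** (inequality of [AL]). For all $x,o\in[0,1]^n$,
$$\tfrac94F(p(x))\ \ge\ F(o)-\langle g(x),o-x\rangle .$$

*Proof.* Consider the potential
$$\Phi_i=F(o^i)+F(\mathbf 0^i)+\mu_iF(\mathbf 1^i).$$
Since $F\ge0$, we have $\Phi_0\ge F(o)$ and $\Phi_n=(2+\mu_n)F(p)\le\frac94F(p)$.

At step $i$, first raise the weight $\mu_{i-1}$ to $\mu_i$. This cannot lower the potential. Then move coordinate $i$ of all three points to $p_i$, using
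$$F(z^i)-F(z^{i-1})=(p_i-z_i)\,\partial_iF(z^i).$$
Put $m_i=\partial_iF(o^i)$. By (2), $b_i\le m_i\le a_i$. Therefore
$$\begin{aligned}
(1+x_i)(\Phi_i-\Phi_{i-1})
&\ge x_i(1-o_i)m_i-o_im_i+x_ia_i-x_i(1-x_i)b_i\\
&\ge x_i(1-o_i)b_i-o_ia_i+x_ia_i-x_i(1-x_i)b_i\\
&=(x_i-o_i)(a_i+x_ib_i).
\end{aligned}$$
Thus $\Phi_i-\Phi_{i-1}\ge g_i(x_i-o_i)$. Sum over $i$. ∎

If $x\in C$, then $p(x)\in C$, because $0\le p(x)\le x$. It remains to find $x\in C$ for which $\langle g(x),o-x\rangle$ is small, where $o$ is the unknown optimum.

## 3. The loop

We keep a feasible point $x$ and an unconstrained point $y$. The point $y$ moves toward the step we would like to take from $x$, while $x$ follows $y$ using the linear oracle.

Let $1/\varepsilon\ge2$ be an integer. Start with $x=y=\mathbf 0$ and repeat the following round $\varepsilon^{-4}$ times.

> Take a vector $h\in[-1,1]^n$, which may depend on the current state. Find $c\in C$ maximizing $\langle y-x,c\rangle$. Update simultaneously
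> $$x\leftarrow x+\varepsilon^2(c-x),\qquad y\leftarrow y+\varepsilon^2(x+\varepsilon h-y).$$

**Lemma 2.** The point $x$ always lies in $C$. For every $o\in C$, there is a round in which $\langle h,o-x\rangle\le8\varepsilon n$ before the update.

*Proof.* Both updates are convex combinations. Hence $x\in C$ and $y\in[-\varepsilon,1+\varepsilon]^n$ throughout. Consider the potential
$$W=\|y-o\|^2+\|y-x\|^2,$$
which is non-negative and initially at most $n$.

In a given round, put $d=y-x$ and $r=x+\varepsilon h-y=\varepsilon h-d$. Then $y-o$ changes by $\varepsilon^2r$, and $y-x$ changes by $\varepsilon^2(r-c+x)$. The entries of $r$ and $r-c+x$ have absolute value at most $2$ and $3$, respectively. Expanding the squares and using $y-o=d+x-o$ gives
$$\begin{aligned}
\Delta W&\le2\varepsilon^2\big[\langle r,d+x-o\rangle+\langle r-c+x,d\rangle\big]+13\varepsilon^4n\\
&=2\varepsilon^2\big[\varepsilon\langle h,x-o\rangle+\langle d,o-c\rangle+2\langle r,d\rangle\big]+13\varepsilon^4n.
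\end{aligned}$$
By the choice of $c$, we have $\langle d,o-c\rangle\le0$. Also $4\langle r,d\rangle\le\|r+d\|^2=\varepsilon^2\|h\|^2\le\varepsilon^2n$. So
$$\Delta W\le-2\varepsilon^3\langle h,o-x\rangle+14\varepsilon^4n.$$
If $\langle h,o-x\rangle>8\varepsilon n$ held in every round, then $W$ would fall by more than $2\varepsilon^4n$ per round, and by more than $2n$ in total. This is impossible. ∎

## 4. Proof of the theorem

**Normalization.** Delete every element $i$ whose unit vector is not in $C$. One oracle call tests this, by maximizing $x_i$. By down-closedness, no feasible integral point uses a deleted element. The restricted polytope is still solvable: give deleted coordinates weight zero, and set them to zero in the oracle's answer.

Let $n$ now count the remaining elements, and put
$$M=\max\{f(S):|S|\le1\}\le\mathrm{OPT}.$$
If $n=0$, return $\mathbf 0$. Otherwise, submodularity and non-negativity give $f(S)\le\sum_{i\in S}f(\{i\})$ for nonempty $S$, so $f\le nM$. If $M=0$, return $\mathbf 0$. Otherwise divide $f$ by $nM$. Now
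$$0\le f\le1,\qquad \mathrm{OPT}\ge1/n.$$
By (1), $a_i,b_i\in[-1,1]$. Their convex combination $g_i$ also lies in $[-1,1]$.

**Algorithm.** Run the loop with $\varepsilon=1/(kn^2)$. In each round, take $h\in[-1,1]^n$ within $\varepsilon$ of $g(x)$ in every coordinate, and evaluate $F(p(x))$ to within $\varepsilon$. Return the point $p(x)$ with the largest recorded value.

**Analysis.** Every candidate $p(x)$ is in $C$. Let $o$ be an optimal integral point. In the round provided by Lemma 2,
$$\langle g(x),o-x\rangle\le\langle h,o-x\rangle+\varepsilon n\le9\varepsilon n.$$
In that round, Lemma 1 gives $F(p(x))\ge\frac49\mathrm{OPT}-4\varepsilon n$. Selecting by approximate values loses at most $2\varepsilon$ more. Since $\varepsilon n\le\mathrm{OPT}/k$, the output has value at least
$$\frac49\mathrm{OPT}-6\varepsilon n\ \ge\ \left(\frac49-\frac6k\right)\mathrm{OPT}.$$

**Running time.** There are $k^4n^8$ rounds. Each needs one linear optimization, one sort, and the $2n+1$ numbers $a_i$, $b_i$, $F(p(x))$ to accuracy $\varepsilon/2$. This accuracy leaves room to round $h$ to multiples of $\varepsilon$, which keeps bit lengths polynomial.

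If $F$ can be evaluated, these numbers are available exactly, since each slope is a difference of two values of $F$. Otherwise, each is the mean of a $[-1,1]$-valued random variable that can be sampled with at most two calls to $f$. By Hoeffding's inequality and a union bound, $O(\varepsilon^{-2}\log(kn/\rho))$ fresh samples per number make all estimates accurate with probability at least $1-\rho$. ∎

## 5. Supplement: a two-gradient inequality

Lemma 2 also gives a quick route past $0.372$ without Lemma 1, if one takes two classical results as known. In this section $F$ is evaluated exactly.

- **Lovász's bound** [L]. If a random set $R$ has marginals $m_i=\Pr[i\in R]$, then $\mathbb Ef(R)\ge\int_0^1f(\{i:m_i>\theta\})\,d\theta$.
- **Double greedy** ([BFNS]; this form is [BF2, Eq. (1)] with $r=1$). For non-negative submodular $\phi$, a polynomial-time algorithm returns a random set $X$ with $\mathbb E\phi(X)\ge\frac12\max_S\phi(S)+\frac14\phi(\emptyset)+\frac14\phi([n])$.

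Write $\circ$, $\vee$, $\wedge$ for the coordinatewise product, maximum and minimum. Given $x\in C$, set
$$w_i=\max\{0,1-\tfrac43x_i\},\qquad u=w\circ x,\qquad G=w\circ\nabla F(u)+\tfrac13\nabla F(x).$$
The function $\phi(S)=F(u+(x-u)\circ\mathbf 1_S)$ is submodular by (2). Run double greedy on it and put $z=u+(x-u)\circ\mathbf 1_X$. The points $u\le z\le x$ all lie in $C$.

**Proposition.** For every $o=\mathbf 1_O$,
$$F(o)\le2\,\mathbb EF(z)+\tfrac12F(u)+\tfrac16F(x)+\langle G,o-x\rangle.$$

*Proof.* Let $q=u+(x-u)\circ o$, so that $q\ge u$ and $q+w\circ o\le\mathbf 1$. Integrating (2) along monotone segments gives
$$\begin{aligned}
F(q+w\circ o)&\le F(q)+\langle\nabla F(u),w\circ o\rangle,\\
0\le F(\mathbf 0)&\le F(u)-\langle\nabla F(u),w\circ x\rangle,\\
\tfrac13F(x\vee o)+\tfrac13F(x\wedge o)&\le\tfrac23F(x)+\tfrac13\langle\nabla F(x),o-x\rangle.
\end{aligned}$$
Choose $v$ from the points $q+w\circ o$, $x\vee o$, $x\wedge o$ with probabilities $\frac35,\frac15,\frac15$, and let $R=R_v$. Adding the three inequalities yields
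$$\tfrac53\,\mathbb Ef(R)\le F(q)+F(u)+\tfrac23F(x)+\langle G,o-x\rangle.$$
For $i\in O$, the marginal of $R$ is $(3w_i+4x_i+1)/5\ge4/5$. For $i\notin O$, it is $\max\{4x_i(1-x_i),x_i\}/5\le1/5$. Lovász's bound therefore gives $\mathbb Ef(R)\ge\frac35F(o)$. Finally, double greedy gives $F(q)=\phi(O)\le2\,\mathbb EF(z)-\frac12F(u)-\frac12F(x)$. ∎

The coefficients $2,\frac12,\frac16$ sum to $\frac83$. Normalize as in Section 4, run the loop with $h=\frac34G$, and return the best of the points $u,z,x$ over all rounds. The trajectory does not depend on the random choices, so Lemma 2 gives expected value at least $(\frac38-\frac4k)\mathrm{OPT}$. For $k=2000$ this is $0.373\,\mathrm{OPT}$.

## References

- [AD] V. Aggarwal, D. Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026. Version 2, whose title states the ratio 0.4633, is the one used here.
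- [AL] V. Aggarwal, Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
- [AN] K. Asgari, M. J. Neely. Projection-free non-smooth convex programming. Preprint, 2022.
- [BF1] N. Buchbinder, M. Feldman. Constrained submodular maximization via a nonsymmetric technique. *Math. Oper. Res.* 44 (2019). arXiv:1611.03253.
- [BF2] N. Buchbinder, M. Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. STOC 2024. arXiv:2311.01129.
- [BFNS] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM J. Comput.* 44 (2015).
- [EN] A. Ene, H. L. Nguyen. Constrained submodular maximization: beyond $1/e$. FOCS 2016. arXiv:1608.03611.
- [FNS] M. Feldman, J. Naor, R. Schwartz. A unified continuous greedy algorithm for submodular maximization. FOCS 2011.
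- [HK] E. Hazan, S. Kale. Projection-free online learning. ICML 2012.
- [L] L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, 1983.
- [PA] M. Pedramfar, V. Aggarwal. From linear to linearizable optimization. NeurIPS 2024.
- [WGKT] J. Weibel, P. Gaillard, W. M. Koolen, A. Taylor. Optimized projection-free algorithms for online learning: construction and worst-case analysis. Preprint, 2025.
- [Z] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
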